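\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Consecutive Bernoulli numbers divisible by a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An even integer $k$ with $2\le k\le p-3$ is an irregular index of the prime $p$ if $p$ divides the Bernoulli number $B_k$.
Class number estimates show that at most about one half of those integers are irregular,
but they do not prevent the irregular ones from being consecutive.
Accordingly, the known bound for the least odd $k\ge 3$ such that $p$ does not divide $B_{p-k}$ is linear in $p$,
and Seki has asked for one of the form $p^{1-\varepsilon}$.

We prove that this least $k$ is smaller than $\sqrt{2p}$, for every prime $p\ge 5$.
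More generally, a run of consecutive irregular indices which ends at $m$ has fewer than $\sqrt{m/2}$ terms, whatever the prime.
The method also applies to generalized Bernoulli numbers and to harmonic numbers,
and it shows that all roots of a finite polylogarithm, other than $1$, have multiplicity less than $2\sqrt{p}$.
\end{abstract}

\maketitle

\section{Introduction}

The divisibility of Bernoulli numbers by primes has been studied ever since Kummer related it to the class numbers of cyclotomic fields.
Recall that the Bernoulli polynomials are defined by the generating series
\begin{equation}\label{eq:gf}
\sum_{n=0}^{\infty}B_n(x)\frac{z^n}{n!}=\frac{ze^{xz}}{e^z-1},
\end{equation}
and that $B_n=B_n(0)$.
If $p\ge 5$ is a prime, an even integer $k$ with $2\le k\le p-3$ is called an {\em irregular index} of $p$ when $B_k\equiv 0\pmod{p}$.
The smallest prime which has one is $37$, with $k=32$.
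Occasionally two irregular indices are adjacent, as in
\[
B_{336}\equiv B_{338}\equiv 0\pmod{491},
\quad\text{and}\quad
B_{90}\equiv B_{92}\equiv 0\pmod{587},
\]
see~\cite{Johnson}.
This paper is about how long a {\em run} $m,m-2,\ldots,m-2r+2$ of irregular indices can be.

One expects all runs to be very short, but little has been proved for an individual prime.
The number of irregular indices of $p$ does not exceed the exponent of $p$ in the relative class number of the $p$th cyclotomic field.
An upper bound for that class number, such as that of Carlitz~\cite{Carlitz},
then shows that there are at most about $p/4$ irregular indices, out of $(p-3)/2$ candidates.
(Bounds for certain special sets of indices were given by Ullom~\cite{Ullom}.)
This leaves room for a run covering one half of the whole range.

Runs which end at $p-3$ are of particular interest, because $B_{p-k}/k$ plays the role of $\zeta(k)$ in the theory of finite multiple zeta values.
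In that connection Seki~\cite[Section~5]{Seki} introduced
\[
\eth_p=\min\{k\ge 3 : \text{$k$ is odd and $B_{p-k}\not\equiv 0\pmod{p}$}\}.
\]
He used the class number argument to prove that $\eth_p\le(p-3)/2$ for $p\ge 11$,
and asked for a bound $\eth_p\le p^{1-\varepsilon}$ with some $\varepsilon>0$.
He also posed the much stronger problem of showing that $\eth_p$ is bounded.

There has been substantial progress since then when $p$ is allowed to vary.
Matsusaka~\cite{Matsusaka} proved that $\eth_p\le 5$ for infinitely many primes,
Bachmann~\cite{Bachmann} proved that $\eth_p=3$ for infinitely many primes,
and a positive proportion of such primes is obtained in~\cite{quarter}.
At the other end of the range, almost all primes have no irregular index below a bound slightly smaller than $\sqrt{p}$, see~\cite{Chen}.
All those arguments compare many primes with the size of a single integer, and so they give no information on any given prime.

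We answer Seki's question by showing that
\begin{equation}\label{eq:eth}
\eth_p<\sqrt{2p}
\qquad\text{for every prime $p\ge 5$,}
\end{equation}
see Theorem~\ref{thm:eth}.
The position of the run turns out to be immaterial.
Our main result, Theorem~\ref{thm:runs}, states that any run of $r$ irregular indices with largest term $m$ satisfies
\begin{equation}\label{eq:runs}
(2r+3)^2\le 2m+5.
\end{equation}
In particular, $r<\sqrt{m/2}$.
Note that the prime does not appear in Equation~\eqref{eq:runs}.
We do not prove that $\eth_p$ is bounded, and that problem remains open.

The proof is elementary and takes place entirely in characteristic $p$.
A run makes $0$, $1/2$ and $1$ roots of high multiplicity of a Bernoulli polynomial $B_n(x)$ modulo $p$.
Because $B_n(x+1)-B_n(x)=nx^{n-1}$, that polynomial is periodic up to {\em shifted powers} $(x-b)^{n-1}$.
We remove a few of those by means of a differential operator, and obtain a polynomial of the same degree with many multiple roots.
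Counting the roots yields Equation~\eqref{eq:runs}.

Counting multiple roots of an auxiliary polynomial is the principle of Stepanov's method~\cite{Stepanov},
which Heath-Brown~\cite{HB} applied to the truncated logarithmic series.
Differential operators and Wronskians have been used to obtain square-root bounds for sums of shifted powers in algebraic complexity theory, see~\cite{KKPS,GKP}.
The particular operator which we need is classical, and we prove its relevant properties in Section~\ref{sec:operator}.
Equations~\eqref{eq:eth} and~\eqref{eq:runs} are established in Section~\ref{sec:Bernoulli}.

The remaining sections deal with other sequences.
In Section~\ref{sec:variation} we bound the multiplicities of the roots of polynomials which satisfy more general difference equations,
and deduce analogues of Equation~\eqref{eq:runs} for Euler numbers and generalized Bernoulli numbers.
In Section~\ref{sec:polylog} we treat the finite polylogarithms $\pounds_d(y)=\sum_{a=1}^{p-1}y^a/a^d$
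and the harmonic numbers $H_h^{(d)}=\sum_{a=1}^{h}1/a^d$.
In both cases the obvious bounds can be as large as about $p/2$, and we replace them with bounds of order $\sqrt{p}$.
Section~\ref{sec:applications} contains consequences for the numerators of $B_k/k$, for double harmonic sums, and for cyclotomic class groups.

\section{A differential operator which annihilates shifted powers}\label{sec:operator}

Throughout the paper $p$ is an odd prime and $F$ is an algebraic closure of $\F_p$.
For $f\in F[x]$ and $\alpha\in F$ we write $\ord_\alpha f$ for the multiplicity of $\alpha$ as a root of $f$, with $\ord_\alpha 0=\infty$.

We will repeatedly use the following fact.
If $0\le e<p$, then the polynomials $(x-b)^e$, for any $e+1$ distinct values of $b\in F$, form a basis of the space of polynomials of degree at most $e$.
Indeed, none of the binomial coefficients $\binom{e}{j}$ vanishes in $F$, and so the claim reduces to the invertibility of a Vandermonde matrix.

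Fix an integer $\nu$ with $1\le\nu<p$, and a subset $S$ of $F$ of cardinality $M\le\nu$.
Set
\[
Q(x)=\prod_{b\in S}(x-b),
\quad\text{and}\quad
Q(x+y)=\sum_{i=0}^{M}Q_i(x)y^i.
\]
Thus, $Q_0=Q$, and $Q_i$ has leading term $\binom{M}{i}x^{M-i}$.
We define a linear operator $T$ on $F[x]$, which depends on $\nu$ and $S$, by
\begin{equation}\label{eq:T}
Tf=\sum_{i=0}^{M}(-1)^i\,\frac{(\nu-M+i)!}{\nu!}\,Q_i\cdot f^{(M-i)},
\end{equation}
where $f^{(j)}$ denotes the $j$th derivative of $f$.

This is an operator of Jordan--Pochhammer type, see~\cite[Chapter~XVIII]{Ince}.
On polynomials of degree at most $\nu$, viewed as binary forms, it is a transvectant with $Q$,
and our first lemma is a case of Sylvester's theory of apolarity, for which see~\cite{KR}.
We give proofs because we work in positive characteristic.

\begin{lemma}\label{lemma:kernel}
If $\deg f\le\nu$, then $\deg Tf\le\nu-M$.
For such $f$ we have $Tf=0$ if and only if $f$ is a linear combination of the polynomials $(x-b)^\nu$ with $b\in S$.
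\end{lemma}

\begin{proof}
For any $b\in F$, the derivative of order $M-i$ of $(x-b)^\nu$ equals
$\frac{\nu!}{(\nu-M+i)!}(x-b)^{\nu-M+i}$.
Therefore,
\[
T\bigl((x-b)^\nu\bigr)
=(x-b)^{\nu-M}\sum_{i=0}^{M}Q_i(x)(b-x)^i
=Q(b)\,(x-b)^{\nu-M}.
\]
Choose a set $S'$ of $\nu-M+1$ elements of $F$ which is disjoint from $S$.
The polynomials $(x-b)^\nu$ with $b\in S\cup S'$ form a basis of the polynomials of degree at most $\nu$.
Those with $b\in S$ are mapped to zero, and those with $b\in S'$ are mapped to a basis of the polynomials of degree at most $\nu-M$.
Both assertions follow.
\end{proof}

The operator behaves quite differently in the next degree, which is the one occupied by Bernoulli polynomials.

\begin{lemma}\label{lemma:degree}
If $\deg f=\nu+1<p$, then $\deg Tf=\nu+1$.
\end{lemma}

\begin{proof}
We may assume that $f$ is monic.
Each summand in Equation~\eqref{eq:T} has degree at most $\nu+1$, and the coefficient of $x^{\nu+1}$ in $Tf$ equals
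\[
\sum_{i=0}^{M}(-1)^i\,\frac{(\nu-M+i)!}{\nu!}\binom{M}{i}\frac{(\nu+1)!}{(\nu+1-M+i)!}
=
\sum_{i=0}^{M}\binom{M}{i}\frac{(-1)^i(\nu+1)}{\nu+1-M+i}.
\]
All denominators are prime to $p$.
Setting $y=\nu+1-M$ in the partial fraction expansion
\[
\sum_{i=0}^{M}\binom{M}{i}\frac{(-1)^i}{y+i}=\frac{M!}{y(y+1)\cdots(y+M)}
\]
we find that the coefficient equals $M!\,(\nu-M)!/\nu!$, which is not zero in $F$.
\end{proof}

Finally, we record the effect of $T$ on multiplicities.

\begin{lemma}\label{lemma:order}
For all $f\in F[x]$ and $\alpha\in F$ we have $\ord_\alpha Tf\ge\ord_\alpha f-M$.
If $\alpha\in S$ we have $\ord_\alpha Tf\ge\ord_\alpha f-M+1$.
\end{lemma}

\begin{proof}
Differentiation lowers the multiplicity of a root by at most one.
Hence the summands of Equation~\eqref{eq:T} with $i\ge 1$ vanish at $\alpha$ to order at least $\ord_\alpha f-M+1$.
The summand with $i=0$ vanishes to order at least $\ord_\alpha f-M+\ord_\alpha Q$.
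\end{proof}

\section{The basic case: Bernoulli numbers}\label{sec:Bernoulli}

We need three standard consequences of Equation~\eqref{eq:gf}, namely,
\begin{align}
\label{eq:difference}
B_n(x+1)-B_n(x)&=nx^{n-1},
\\\label{eq:Taylor}
B_n(\alpha+y)&=\sum_{j=0}^{n}\binom{n}{j}B_{n-j}(\alpha)\,y^j,
\end{align}
and, for $k\ge 2$,
\begin{equation}\label{eq:values}
B_k(0)=B_k(1)=B_k,
\qquad
B_k(1/2)=(2^{1-k}-1)B_k.
\end{equation}
Recall also that $B_k=0$ for odd $k\ge 3$.
According to the theorem of von Staudt and Clausen, $B_k$ is $p$-integral for $k\le p-2$.
Hence for $n\le p-2$ we may view $B_n(x)$ as a monic polynomial of degree $n$ in $F[x]$,
and the above identities remain valid there.

\begin{theorem}\label{thm:runs}
Let $p\ge 5$ be a prime, let $m\le p-3$ be even, and let $1\le r\le m/2$.
If
\[
B_m\equiv B_{m-2}\equiv\cdots\equiv B_{m-2r+2}\equiv 0\pmod{p},
\]
then $(2r+3)^2\le 2m+5$.
\end{theorem}

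The conclusion may also be written as $m\ge 2r^2+6r+2$.
For $r=1$ it says that every irregular index is at least $10$.
The smallest irregular index is actually $12$, which belongs to the prime $691$.

\begin{proof}
Set $n=m+1$, so that $n\le p-2$.
Because $B_2=1/6$ is not a multiple of $p$ we have $m-2r+2\ge 4$, that is, $n-2r\ge 3$.
Together with the vanishing of the Bernoulli numbers of odd index, our hypothesis shows that $B_k\equiv 0\pmod{p}$ for all $k$ with $n-2r\le k\le n$.
Equations~\eqref{eq:Taylor} and~\eqref{eq:values} then give
\begin{equation}\label{eq:three_roots}
\ord_\alpha B_n(x)\ge 2r+1
\qquad\text{for $\alpha=0,\ 1/2,\ 1$.}
\end{equation}

Let $T$ be the operator of Section~\ref{sec:operator} for $\nu=n-1$ and $S=\{1,2,\ldots,r\}$, so that $M=r\le\nu$.
Set $G=T\bigl(B_n(x)\bigr)$.
According to Lemma~\ref{lemma:degree} the polynomial $G$ has degree $n$ and, in particular, is not zero.

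Repeated use of Equation~\eqref{eq:difference} yields
\[
B_n(x)=B_n(x-j)+n\sum_{b=1}^{j}(x-b)^{\nu}.
\]
When $0\le j\le r$ the sum is annihilated by $T$, because of Lemma~\ref{lemma:kernel}, and hence
\begin{equation}\label{eq:G}
G=T\bigl(B_n(x-j)\bigr)
\qquad\text{for $0\le j\le r$.}
\end{equation}
By Equation~\eqref{eq:three_roots}, the polynomial $B_n(x-j)$ vanishes to order at least $2r+1$ at each of $j$, $j+1/2$ and $j+1$.
Therefore, Equation~\eqref{eq:G} and Lemma~\ref{lemma:order} show that $G$ vanishes to order at least $r+1$ at each of the $2r+3$ points
\[
0,\quad 1/2,\quad 1,\quad 3/2,\quad\ldots,\quad r+1,
\]
and to order at least $r+2$ at those $r$ of them which belong to $S$.
These points are distinct in $F$ because $2r+2<n<p$.
Comparing with the degree of $G$ we obtain
\[
m+1\ge(2r+3)(r+1)+r=2r^2+6r+3,
\]
which is equivalent to the stated inequality.
\end{proof}

Seki's question concerns the case $m=p-3$.
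Note that $\eth_p$ is defined for every prime $p\ge 5$, and does not exceed $p-2$, because $B_2=1/6$.

\begin{theorem}\label{thm:eth}
For every prime $p\ge 5$ we have $\eth_p\le\sqrt{2p-1}$.
\end{theorem}

\begin{proof}
Write $\eth_p=2r+3$.
If $r=0$ the conclusion holds because $2p-1\ge 9$.
Otherwise $p$ divides the $r$ numbers $B_{p-3},B_{p-5},\ldots,B_{p-2r-1}$,
and Theorem~\ref{thm:runs} with $m=p-3$ gives $\eth_p^2\le 2p-1$.
\end{proof}

The same argument bounds the multiplicity $K$ of an arbitrary root $\alpha\in F$ of $B_n(x)$, for $2\le n\le p-2$.
Take $\nu=n-1$ and $S=\{1,\ldots,M\}$ with $M=\lfloor\sqrt{n}\rfloor$.
Then $T\bigl(B_n(x)\bigr)$ has degree $n$ and vanishes to order at least $K-M$ at each of $\alpha,\alpha+1,\ldots,\alpha+M$, whence
\[
K\le M+\frac{n}{M+1}<2\sqrt{n}.
\]
This also shows where the square root comes from.
Each further translate of $\alpha$ costs one unit of multiplicity at all of them,
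and so the number of roots which we can produce is only of order $K^2$.

\section{A variation: other difference equations}\label{sec:variation}

We now replace Equation~\eqref{eq:difference} with a difference equation which may involve a multiplier and several shifted powers.
In the cases of interest the polynomial has degree at most $\nu$, and so Lemma~\ref{lemma:degree} does not apply.
The description of the kernel in Lemma~\ref{lemma:kernel} takes its place.

\begin{theorem}\label{thm:general}
Let $1\le\nu<p$ and $N\ge 1$, and let $t,\alpha\in F$.
Let $f\in F[x]$ have degree at most $\nu$, and suppose that
\begin{equation}\label{eq:general}
f(x)-tf(x+1)=\sum_{i=1}^{N}w_i(x-b_i)^\nu
\end{equation}
for some $w_i,b_i\in F$.
If $f$ is not a scalar multiple of $(x-\alpha)^\nu$, then
\[
\ord_\alpha f<2\sqrt{N\nu}.
\]
\end{theorem}

Here the zero polynomial counts as a scalar multiple of $(x-\alpha)^\nu$.
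The exception is necessary, as $(x-\alpha)^\nu$ itself satisfies an equation of this form with $N\le 2$.

\begin{proof}
Set $K=\ord_\alpha f$.
Because $f\neq 0$ we have $K\le\nu$, and so we may assume that $N\le\nu$.
Let $s=\lfloor\sqrt{\nu/N}\rfloor$, and let $T$ be the operator associated with $\nu$ and
\[
S=\{b_i-j : 1\le i\le N,\ 0\le j<s\}.
\]
The cardinality $M$ of $S$ satisfies $M\le sN\le\sqrt{N\nu}\le\nu$.
We may assume that $K>M$, as there is nothing to prove otherwise.

We first show that $Tf\neq 0$.
If $Tf=0$, then $f=\sum_{b\in S}c_b(x-b)^\nu$ for some $c_b\in F$, according to Lemma~\ref{lemma:kernel}.
Expand $f$ in powers of $x-\alpha$.
Because its first $M$ coefficients vanish, and $\binom{\nu}{j}\neq 0$ in $F$, we find
\[
\sum_{b\in S,\ b\neq\alpha}c_b(\alpha-b)^{\nu-j}=0
\qquad\text{for $0\le j<M$.}
\]
This is a Vandermonde system in the distinct elements $1/(\alpha-b)$, with at most $M$ unknowns $c_b(\alpha-b)^\nu$.
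Hence $c_b=0$ for all $b\neq\alpha$, contrary to our hypothesis on $f$.

Iterating Equation~\eqref{eq:general} shows that, for $0\le j\le s$, the difference $f(x)-t^jf(x+j)$ is a linear combination of the $(x-b)^\nu$ with $b\in S$.
Consequently, $Tf=t^j\,T\bigl(f(x+j)\bigr)$, and Lemma~\ref{lemma:order} shows that $Tf$ vanishes to order at least $K-M$ at $\alpha-j$.
These $s+1$ points are distinct because $s<p$.
Since $Tf$ is a nonzero polynomial of degree at most $\nu$ we have $(s+1)(K-M)\le\nu$, whence
\[
K\le M+\frac{\nu}{s+1}<2\sqrt{N\nu}.
\qedhere
\]
\end{proof}

The simplest instance is given by the Euler polynomials
\[
E_\nu(x)=\sum_{k=0}^{\nu}\binom{\nu}{k}\frac{E_k}{2^k}\left(x-\frac12\right)^{\nu-k},
\]
which satisfy $E_\nu(x)+E_\nu(x+1)=2x^\nu$.
Here the Euler numbers $E_k$ are integers, which vanish for odd $k$.
Suppose that $p$ divides $E_m,E_{m-2},\ldots,E_{m-2r+2}$, where $m\le p-3$ is even and $1\le r\le m/2$.
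Then $E_{m+1}(x)$ vanishes to order at least $2r+1$ at $1/2$, and it is not a multiple of $(x-1/2)^{m+1}$ because $E_2=-1$.
Theorem~\ref{thm:general} yields $2r+1<2\sqrt{m+1}$.

More generally, let $\chi$ be a nonprincipal Dirichlet character modulo $D$, and consider the generalized Bernoulli numbers
\[
B_{k,\chi}=D^{k-1}\sum_{a=1}^{D}\chi(a)B_k(a/D).
\]
If $p>D$ and $k\le p-2$, they are integral at each prime ideal $\mathfrak{p}$ above $p$ of the ring $\Z[\chi]$ generated by the values of $\chi$.
We write $\varphi$ for Euler's function.

\begin{theorem}\label{thm:chi}
Let $p>D$, and let $1\le K\le n\le p-2$.
If $B_{k,\chi}\equiv 0\pmod{\mathfrak{p}}$ for all $k$ with $n-K<k\le n$, then $K<2\sqrt{\varphi(D)\,n}$.
\end{theorem}

Every other $B_{k,\chi}$ vanishes for reasons of parity, and so the hypothesis amounts to about $K/2$ actual congruences.

\begin{proof}
Set $N=\varphi(D)$ and $\nu=n-1$.
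Because $K\le n$ we may assume that $n\ge 4N$.
Embed $\Z[\chi]/\mathfrak{p}$ in $F$, and consider
\[
f(x)=\sum_{a=1}^{D}\chi(a)B_n(x+a/D)
=\sum_{j=0}^{n}\binom{n}{j}D^{1-n+j}B_{n-j,\chi}\,x^j.
\]
This polynomial has degree at most $\nu$, because the values of $\chi$ add up to zero, and $\ord_0f\ge K$ by hypothesis.
Equation~\eqref{eq:difference} gives
\[
f(x)-f(x+1)=-n\sum_{a=1}^{D}\chi(a)(x+a/D)^\nu,
\]
where exactly $N$ summands are nonzero.
Since $p>D$, the corresponding $N$ elements $a/D$ of $F$ are distinct from each other and from $0$ and $1$.
If $f$ were equal to $cx^\nu$ for some $c\in F$, the last equation would be a nontrivial linear relation among $N+2$ distinct shifted powers.
That is impossible because $N+2\le\nu+1$.
Hence Theorem~\ref{thm:general} applies with $\alpha=0$, and gives $K<2\sqrt{N\nu}$.
\end{proof}

\section{Finite polylogarithms and harmonic numbers}\label{sec:polylog}

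Difference equations of the type considered in Theorem~\ref{thm:general} also arise from truncated series,
because shifting the summation index only affects the two ends of the sum.
Our first example concerns the {\em finite polylogarithms}
\[
\pounds_d(y)=\sum_{a=1}^{p-1}\frac{y^a}{a^d}\in\F_p[y].
\]
They are defined for all integers $d$, depend only on $d$ modulo $p-1$, and satisfy $y\,\pounds_d'(y)=\pounds_{d-1}(y)$.
Thus, if $t\neq 0$ is a root of $\pounds_d$ of multiplicity $K$, then
\begin{equation}\label{eq:polylog_run}
\pounds_d(t)=\pounds_{d-1}(t)=\cdots=\pounds_{d-K+1}(t)=0.
\end{equation}

The truncated geometric series has the closed form $1+\pounds_0(y)=(1-y)^{p-1}$ in $\F_p[y]$, and differentiation gives
\begin{equation}\label{eq:L-1}
\pounds_{-1}(y)=y(1-y)^{p-2}.
\end{equation}
For $0\le d\le p-2$, the polynomial $\pounds_d$ has a simple root at $0$, and it vanishes to order $d$ at $1$,
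because $\pounds_j(1)=0$ exactly when $p-1$ does not divide $j$.
Equations~\eqref{eq:polylog_run} and~\eqref{eq:L-1}, and a count of degrees, show that any other root has multiplicity at most $\min(d+1,\,p-2-d)$.
This is about $p/2$ in the middle of the range.

\begin{theorem}\label{thm:polylog}
Let $0\le d\le p-2$, and let $t\in F$ be a root of $\pounds_d$ different from $0$ and $1$.
Then its multiplicity $K$ satisfies
\[
K<2\sqrt{p},
\quad\text{and}\quad
K<2+2\sqrt{p-1-d}.
\]
\end{theorem}

\begin{proof}
Set $e=d-K+1$.
Because $\pounds_{-1}(t)\neq 0$, Equation~\eqref{eq:polylog_run} shows that $e\ge 0$.
Hence $\nu=p-1-e$ satisfies $K\le\nu<p$.
Consider the polynomial
\[
f(x)=\sum_{a=0}^{p-1}t^a(x+a)^\nu
=x^\nu+\sum_{j=0}^{\nu}\binom{\nu}{j}\pounds_{e+j}(t)\,x^j,
\]
where we have used that $a^{\nu-j}=1/a^{e+j}$ for $a\in\F_p^{\times}$.
According to Equation~\eqref{eq:polylog_run} we have $\ord_0f\ge K$.
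The coefficient of $x^{\nu-1}$ in $f$ is $\nu\,\pounds_{-1}(t)\neq 0$, and so $f$ is not a scalar multiple of $x^\nu$.
Finally, shifting the summation index we find
\[
f(x)-tf(x+1)=x^\nu-t^p(x+p)^\nu=(1-t^p)x^\nu.
\]
Theorem~\ref{thm:general} with $N=1$ now gives $K^2<4\nu$.
The first inequality follows because $\nu<p$.
Since $\nu=p-2-d+K$ we also have $(K-2)^2<4(p-1-d)$, which yields the second.
\end{proof}

The second inequality can be phrased in terms of the Eulerian polynomials $A_n(y)$, defined for $n\ge 1$ by
$\sum_{a=1}^{\infty}a^ny^a=yA_n(y)/(1-y)^{n+1}$.
Modulo $p$ the coefficients of this series have period $p$, and so multiplication by $1-y^p=(1-y)^p$ truncates it.
Thus, for $n<p$ we have
\[
\pounds_{p-1-n}(y)=y(1-y)^{p-1-n}A_n(y)
\]
in $\F_p[y]$.
Because $A_n(0)=1$ and $A_n(1)=n!$, we conclude that all roots of $A_n(y)$ modulo any prime $p>n$ have multiplicity less than $2+2\sqrt{n}$.

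Our second example concerns the harmonic numbers $H_h^{(d)}=\sum_{a=1}^{h}1/a^d$, where the sum may be truncated at any point.
Here a Vandermonde determinant shows that fewer than $h$ consecutive values of $d$ can give a multiple of $p$.
The case $h=p-1$ must be left out of the next result, because $p$ divides $H_{p-1}^{(d)}$ whenever $p-1$ does not divide $d$.

\begin{theorem}\label{thm:harmonic}
Let $1\le h\le p-2$.
If $H_h^{(d)}\equiv 0\pmod{p}$ for $K$ consecutive integers $d$, then $K<\sqrt{8p}$.
\end{theorem}

\begin{proof}
Modulo $p$, the number $H_h^{(d)}$ depends only on $d$ modulo $p-1$, and $H_h^{(0)}=h$ does not vanish.
Hence we may assume that the integers in question are $e,e+1,\ldots,e+K-1$, with $1\le e\le e+K-1\le p-2$.
Set $\nu=p-1-e$, and
\[
f(x)=\sum_{a=1}^{h}(x+a)^\nu=\sum_{j=0}^{\nu}\binom{\nu}{j}H_h^{(e+j)}x^j\in F[x].
\]
Then $\ord_0f\ge K$, and the coefficient of $x^{\nu-1}$ in $f$ is $\nu h(h+1)/2\neq 0$.
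Because $f(x)-f(x+1)=(x+1)^\nu-(x+h+1)^\nu$, the conclusion follows from Theorem~\ref{thm:general} with $N=2$.
\end{proof}

\section{Some arithmetic applications}\label{sec:applications}

The restriction $m\le p-3$ in Theorem~\ref{thm:runs} can be removed by passing to the numbers $B_k/k=-\zeta(1-k)$.
This leads to a statement in which no prime is mentioned.

\begin{theorem}\label{thm:gcd}
Let $m$ be even, let $1\le r\le m/2$, and suppose that $(2r+3)^2>2m+5$.
Then the numerators of the $r$ rational numbers
\[
\frac{B_m}{m},\quad\frac{B_{m-2}}{m-2},\quad\ldots,\quad\frac{B_{m-2r+2}}{m-2r+2},
\]
written in lowest terms, have greatest common divisor $1$.
\end{theorem}

The hypothesis on the size of $r$ holds, in particular, when $r\ge\sqrt{m/2}$.

\begin{proof}
Suppose that a prime $\ell$ divides all those numerators.
If $k\ge 2$ is even and a multiple of $\ell-1$, then $\ell$ divides the denominator of $B_k$ by the theorem of von Staudt and Clausen, and hence that of $B_k/k$.
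Therefore, none of our indices is a multiple of $\ell-1$.
It follows that $\ell\ge 5$ and, because $\ell-1$ is even, that all our indices lie strictly between $j(\ell-1)$ and $(j+1)(\ell-1)$, for some $j\ge 0$.

Kummer's congruence states that $B_k/k\equiv B_{k'}/k'\pmod{\ell}$ for positive even integers with $k\equiv k'\not\equiv 0\pmod{\ell-1}$,
see~\cite[Chapter~5]{Washington}.
Subtracting $j(\ell-1)$ from each index we thus obtain a run of $r$ irregular indices of $\ell$, whose largest term does not exceed $m$.
This contradicts Theorem~\ref{thm:runs}.
\end{proof}

Next we return to the setting of Seki's question.
For odd $k$ with $3\le k\le p-2$ one has the congruence
\[
\sum_{0<a<b<p}\frac{1}{a\,b^{k-1}}\equiv B_{p-k}\pmod{p},
\]
see~\cite[Theorem~6.1]{Hoffman} or~\cite[Theorem~3.1]{Zhao}.
The left-hand side is the component at $p$ of a finite multiple zeta value of weight $k$.
According to Theorem~\ref{thm:eth}, for every prime $p\ge 5$ one of these double harmonic sums, of weight less than $\sqrt{2p}$, does not vanish modulo $p$.

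Finally, let $p\ge 5$, let $C$ be the $p$-part of the class group of the $p$th cyclotomic field,
and let $C_i$ be the component of $C$ on which the Galois group acts through the $i$th power of the Teichm\"uller character.
Let $i$ be odd, with $3\le i\le p-2$.
Herbrand's theorem states that $C_i=0$ unless $p$ divides $B_{p-i}$,
and the reflection theorem shows that $C_i=0$ implies $C_{p-i}=0$, see~\cite[Theorems~6.17 and~10.9]{Washington}.
Hence Theorem~\ref{thm:runs} shows that any set of at least $\sqrt{p/2}$ consecutive odd integers in that range contains an $i$ for which both $C_i$ and $C_{p-i}$ are trivial.

\end{document}
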